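\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ao}{\mathring{\mathbf{A}}}
\newcommand{\mn}{\mathbf{H}}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Quadratic pinching and the Dirac operator]{Quadratically pinched submanifolds via the Dirac operator of the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

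\begin{abstract}
We study closed submanifolds of arbitrary codimension satisfying $|\A|^2\le c|\mn|^2$, and the corresponding condition in spheres, for constants $c$ beyond the range of the known mean curvature flow and stable current arguments. For spin submanifolds of dimension $n=4k$, the constant $c=\frac{n+6}{5n+2}$, which exceeds $\frac15$ in every dimension, forces the twisted genus $\Ah(M,TM)$ to vanish, with the single exception of the Veronese embedding of $\HP^2$. In particular, a connected spin $8$-manifold immersed with $|\A|^2\le\frac13|\mn|^2$ is a spin boundary or the Veronese $\HP^2$. Conversely, for $\frac13<c<1$, a $2$-connected manifold of dimension at least seven admits a pinched immersion exactly when its $\alpha$-invariant vanishes. We also show that all Pontryagin numbers vanish if $M$ is spin and $c<\frac7{3n+4}$, or if $M$ is oriented and $c\le\frac9{5n+8}$.
\end{abstract}

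\maketitle
\tableofcontents

\section{Introduction}

Veronese embeddings appear as the borderline cases of several pinching theorems in higher codimension. Following Simons \cite{Si}, Chern--do Carmo--Kobayashi \cite{CDK} and Li--Li \cite{LiLi} showed that a closed minimal $n$-submanifold of the unit sphere with $|\A|^2\le\frac{2n}3$ is totally geodesic or the Veronese surface. Ge--Jia--Li \cite{GJL} recently raised the constant to $n$ for $n\ge3$; the extremal examples are then the Clifford hypersurfaces and the Veronese $\mathbb CP^2$.

Without minimality, the question is what a bound for $|\A|^2$ in terms of $|\mn|^2$ says about topology. For submanifolds of the sphere $S^{n+\ell}_K$ of curvature $K$, the usual conditions are
\begin{equation}\label{eq:m}
|\A|^2<\tfrac1{n-m}|\mn|^2+2mK .
\end{equation}
Mean curvature flow gives a sphere theorem when $m=1$ and $n\ge4$ \cite{AB,BN}. When $m=2$ and $n\ge8$, Langford--Lynch--Nguyen \cite{LLN} used a flow with surgery to show that $M$ is a sphere or a connected sum of sphere bundles over the circle; see \cite{LN,Ly} for the Euclidean case and \cite{Chow} for tensorial conditions. The scalar flow arguments require the coefficient of $|\mn|^2$ to be at most $\frac4{3n}$. The method of Lawson--Simons \cite{LS} goes further, and shows that homology vanishes in degrees $m,\dots,n-m$ whenever $m\le\frac n2$ (see \cite{Vl} for recent refinements). Both approaches meet an obstacle at the coefficient $\frac2n$, where the product $S^{n/2}\times S^{n/2}$ has middle homology and shrinks homothetically. At the other end of the scale, $|\A|^2<|\mn|^2$ in Euclidean space just means positive scalar curvature \cite{FH}.

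We will study the constants in between. Write $S_0^{n+\ell}\doteqdot\R^{n+\ell}$. For $K\ge0$, call an immersion $X:M^n\to S_K^{n+\ell}$ \emph{$c$-pinched} if
\begin{equation}\label{eq:c}
|\A|^2\le c|\mn|^2+n(cn-1)K .
\end{equation}
For $m\le\frac n2$, condition \eqref{eq:m} implies that $X$ is $\frac2n$-pinched. Our main result is an obstruction to \eqref{eq:c} whose constant does not decay with the dimension. It involves the characteristic number $\Ah(M,TM)\doteqdot\int_M\Ah(TM)\ch(TM\otimes\mathbb C)$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected spin manifold of dimension $n=4k$, and let $X:M\to S_K^{n+\ell}$ be an immersion satisfying
\begin{equation}\label{eq:main}
|\A|^2\le\frac{n+6}{5n+2}|\mn|^2+\frac{n(n-1)(n+2)}{5n+2}K .
\end{equation}
Then $\Ah(M)=0$. Moreover $\Ah(M,TM)=0$, unless $n=8$ and $X$ is a Veronese embedding of $\HP^2$.

In particular, if $n=8$ and $|\A|^2\le\frac13|\mn|^2+\frac{40}3K$, then either $M$ is a spin boundary or $X$ is a Veronese embedding of $\HP^2$.
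\end{theorem}

Here a Veronese embedding is one which, as a map into Euclidean space, differs from that of Section \ref{sec:veronese} by a similarity. For minimal submanifolds of the unit sphere, the theorem says that $\Ah(M,TM)\ne0$ forces $\max|\A|^2$ to be at least of order $n^2$.

The constant in \eqref{eq:main} is optimal when $n=8$, and lies within a factor $\frac53$ of the optimal one whenever $n\ge8$ (see Section \ref{sec:veronese}). Above $\frac13$ the obstruction disappears, and we can say exactly which $2$-connected manifolds occur.

\begin{theorem}\label{thm:existence}
Let $\frac13<c<1$. A closed $2$-connected manifold $M$ of dimension $n\ge7$ admits a $c$-pinched immersion into some Euclidean space if and only if $\alpha(M)=0$.
\end{theorem}

Here $\alpha(M)$ is the $KO$-valued index of the Dirac operator \cite{Hi}, which equals $\Ah(M)$ when $n=8$. Together, the two theorems give the exact threshold for infinitely many manifolds.

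\begin{corollary}\label{cor:eight}
Let $M$ be a closed $2$-connected $8$-manifold of nonzero signature, and let $c<1$. Then $M$ admits a $c$-pinched Euclidean immersion if and only if either $c>\frac13$ and $\Ah(M)=0$, or $c=\frac13$ and $M$ is diffeomorphic to $\HP^2$.
\end{corollary}

For constants of order $\frac1n$ we control the whole rational cobordism class.

\begin{theorem}\label{thm:pontryagin}
Let $M$ be a closed oriented manifold of dimension $n=4k\ge8$, and let $X:M\to S_K^{n+\ell}$ be $c$-pinched. Suppose that $M$ is spin and $c<\frac7{3n+4}$, or that $c\le\frac9{5n+8}$. Then all Pontryagin numbers of $M$ vanish.
\end{theorem}

Note that $\frac7{3n+4}>\frac2n$ for $n>8$. Thus, for spin manifolds, Theorems \ref{thm:main} and \ref{thm:pontryagin} cover \eqref{eq:m} for every $m\le\frac n2$, and they continue to apply after middle homology has appeared.

These results do not determine the diffeomorphism type of a given pinched submanifold, as the flow does when $m\le2$. We also do not claim that the constants are optimal in Theorem \ref{thm:pontryagin}, or in Theorem \ref{thm:main} when $n>8$.

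The obstructions come from Dirac operators twisted by bundles built from the normal bundle. These carry the same characteristic classes as bundles built from $TM$, but their curvature depends only on the trace-free part $\Ao$ of $\A$. The key step is a Bessel-type inequality for Clifford multiplication by symmetric matrices. It bounds the twisting curvature independently of the codimension, with equality on the Veronese $\HP^2$. For Theorem \ref{thm:pontryagin} we prove a better bound for symmetric powers, and show that products of about $\frac k2$ symmetric powers suffice to detect all Pontryagin numbers.

The strategy of annihilating cobordism invariants by twisted Lichnerowicz formulae was used by Bettiol--Goodman \cite{BG}, under intrinsic hypotheses on the curvature operator. Detecting cobordism classes by such indices goes back to \cite{ABP}. Normal spinors were used in \cite{AH,Baer}, and parallel twisted spinors on $\HP^2$ appear in \cite{HS}. The proof of Theorem \ref{thm:existence} follows the scheme of Gromov--Lawson \cite{GL} and Stolz \cite{St}. That scheme was carried out extrinsically for $c=1$ by Florit--Hanke \cite{FH}, who also use Veronese embeddings, and intrinsically for $2$-connected manifolds by Labbi \cite{La}.

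\section{Preliminaries}

\subsection{Submanifolds}

When $K>0$, composing $X$ with $S_K^{n+\ell}\subset\R^{n+\ell+1}$ adds $nK$ to $|\A|^2$ and $n^2K$ to $|\mn|^2$. This turns \eqref{eq:c} into $|\A|^2\le c|\mn|^2$. \emph{We therefore assume from now on that $K=0$.} By adding a trivial normal direction, we may also assume that $\ell$ is even. Since $\Delta X=\mn$, the mean curvature vector does not vanish identically on any component of a closed submanifold.

Let $\{e_i\}$ and $\{\nu_\alpha\}$ be orthonormal frames of $TM$ and of the normal bundle $NM$. We write $A_\xi$ for the shape operator in the normal direction $\xi$, and $\mathring A_\xi$ for its trace-free part, and abbreviate $A_{\nu_\alpha}$ to $A_\alpha$. The Gauss equation $\Sc=|\mn|^2-|\A|^2$ gives, for each $\theta\ge0$,
\begin{equation}\label{eq:gauss}
\Sc-\theta|\Ao|^2=(1+\theta)\big(c(\theta)|\mn|^2-|\A|^2\big),\qquad c(\theta)\doteqdot\frac{n+\theta}{n(1+\theta)} .
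\end{equation}
With the convention $R(u,w)=[\nabla_u,\nabla_w]-\nabla_{[u,w]}$, the Ricci equation is
\begin{equation}\label{eq:ricci}
\ip{R^\perp(u,w)\xi}{\eta}=\ip{[\mathring A_\xi,\mathring A_\eta]u}{w} .
\end{equation}
If $\nabla\A=0$, then Simons' identity \cite{Si,AB} reduces to
\begin{equation}\label{eq:simons}
A_\alpha A_{\mn}=\sum_\beta\Big(\ip{A_\alpha}{A_\beta}A_\beta+\big[A_\beta,[A_\beta,A_\alpha]\big]\Big).
\end{equation}

\subsection{The Veronese embedding}\label{sec:veronese}

Give the Hermitian quaternionic $3\times3$ matrices the inner product $\frac12\re\tr(PQ)$. The Veronese embedding sends a line in $\mathbb H^3$ to the orthogonal projection onto it. It is equivariant under $PSp(3)$. At $\diag(1,0,0)$ the tangent space is $\mathbb H^2$, and for a unit vector $v$ we have $\A(v,v)=2\diag(-1,vv^*)$. Hence $|\A(v,v)|^2=4$ and $\mn=\diag(-16,8,8)$. The mean of $|\A(v,v)|^2$ over the unit sphere equals $(2|\A|^2+|\mn|^2)/80$, so
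\[
|\mn|^2=192,\qquad|\A|^2=64=\tfrac13|\mn|^2 .
\]

For closed oriented $8$-manifolds,
\begin{equation}\label{eq:sign}
\operatorname{sign}(M)=24\Ah(M)-\Ah(M,TM),
\end{equation}
and a spin $8$-manifold is a spin boundary exactly when its signature and $\Ah$-genus vanish \cite{Mi}. The manifold $\HP^2$ is spin, with signature $1$ and $\Ah=0$, so its twisted genus is $-1$.

Let $B$ be a product of $j$ copies of the K3 surface. Then $M=\HP^2\times B$ has $\Ah(M,TM)=-2^j$. Given $c>\frac13$, the product of the Veronese embedding with a sufficiently dilated embedding of $B$ is $c$-pinched. So the constant in Theorem \ref{thm:main} cannot be raised above $\frac13$ in any dimension $4k\ge8$.

\subsection{Twisted Dirac operators}

We refer to \cite{LM,BGV} for the following. Let $n=4k$, let $\Sigma$ be the complex spinor bundle of $M$, and let $E$ be a Hermitian bundle with a metric connection. Clifford multiplication by a vector $u$ is skew-adjoint, with $u\cdot u=-|u|^2$. The Dirac operator $D_E$ on $\Sigma\otimes E$ has index $\Ah(M,E)=\int_M\Ah(TM)\ch(E)$, and
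\begin{equation}\label{eq:lich}
D_E^2=\nabla^*\nabla+\tfrac14\Sc+\cR^E,\qquad\cR^E\doteqdot\tfrac12\sum_{i,j}e_ie_j\otimes R^E(e_i,e_j).
\end{equation}
Since curvature is additive under tensor products, the sum of a lower bound for $\cR^E$ and one for $\cR^F$ is a lower bound for $\cR^{E\otimes F}$. Real bundles are complexified without comment.

Suppose that $M$ is merely oriented, and let $\Sigma N$ be the locally defined spinor bundle of $NM$. Since $TM\oplus NM$ is trivial, $\Sigma\otimes\Sigma N$ is globally defined. The statements above then hold for $E=\Sigma N\otimes F$, with $F$ any Hermitian bundle with a metric connection.

\begin{lemma}\label{lem:vanishing}
If $\cR^E\ge-\frac\theta4|\Ao|^2$ and $X$ is $c$-pinched with $c<c(\theta)$, then $\ker D_E=0$.
\end{lemma}

\begin{proof}
If $D_E\psi=0$, then \eqref{eq:gauss} and \eqref{eq:lich} give
\[
0\ge\int_M|\nabla\psi|^2+\tfrac{1+\theta}4\big(c(\theta)-c\big)|\mn|^2|\psi|^2 .
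\]
So $\psi$ is parallel and has a zero on each component of $M$.
\end{proof}

\section{The key estimates}

All statements in this section are pointwise. Set
\[
m\doteqdot\tfrac{n+2}2,\qquad v_{i\alpha}\doteqdot\mathring A_\alpha e_i .
\]
(From here on $m$ has this meaning, and not that of \eqref{eq:m}.) Choose the normal frame so that $\ip{\mathring A_\alpha}{\mathring A_\beta}=g_\alpha\delta_{\alpha\beta}$; then $\sum_\alpha g_\alpha=|\Ao|^2$. By \eqref{eq:ricci} and the Clifford relations,
\begin{equation}\label{eq:C}
\begin{aligned}
C_{\alpha\beta}&\doteqdot\tfrac12\sum_{i,j}\ip{R^\perp(e_i,e_j)\nu_\beta}{\nu_\alpha}e_ie_j\\
&=\tfrac12\sum_i(v_{i\alpha}v_{i\beta}-v_{i\beta}v_{i\alpha})=\sum_iv_{i\alpha}v_{i\beta}+g_\alpha\delta_{\alpha\beta} .
\end{aligned}
\end{equation}

\subsection{A Bessel-type inequality}

Let $W$ be a Hermitian module for the Clifford algebra of $T_pM$. For each $\alpha$ with $g_\alpha>0$, define $\pi_\alpha:W^n\to W$ by
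\[
\pi_\alpha\chi\doteqdot g_\alpha^{-1/2}\sum_iv_{i\alpha}\cdot\chi_i .
\]
Sums involving $\pi_\alpha$ run over these $\alpha$ only.

\begin{lemma}\label{lem:bessel}
Each $\pi_\alpha^*\pi_\alpha$ is an orthogonal projection, and $\sum_\alpha|\pi_\alpha\chi|^2\le m|\chi|^2$.
\end{lemma}

\begin{proof}
We have $(\pi_\alpha^*\phi)_i=-g_\alpha^{-1/2}v_{i\alpha}\cdot\phi$, so $\pi_\alpha\pi_\alpha^*$ is the identity. This proves the first claim.

Put $\Theta_{ij}\doteqdot\frac12(e_i\chi_j+e_j\chi_i)$. Then $\pi_\alpha\chi$ is the contraction of $\Theta$ with the symmetric matrix $g_\alpha^{-1/2}\mathring A_\alpha$. These matrices are orthonormal, so Bessel's inequality gives
\[
\sum_\alpha|\pi_\alpha\chi|^2\le\sum_{i,j}|\Theta_{ij}|^2=\frac n2|\chi|^2+\frac12\sum_{i,j}\re\ip{e_i\chi_j}{e_j\chi_i}.
\]
Since $-e_je_i=e_ie_j+2\delta_{ij}$, the last sum equals $2|\chi|^2-|\sum_ie_i\chi_i|^2$.
\end{proof}

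We will apply the lemma to $\chi_i=\sum_\alpha v_{i\alpha}\cdot\psi_\alpha$, where $\psi_\alpha\in W$. For such $\chi$,
\begin{equation}\label{eq:dual}
|\chi|^2=-\sum_\alpha\sqrt{g_\alpha}\re\ip{\psi_\alpha}{\pi_\alpha\chi}\le\sum_\alpha\sqrt{g_\alpha}\,|\psi_\alpha|\,|\pi_\alpha\chi| .
\end{equation}

\subsection{The normal bundle}

For $\psi=\sum_\alpha\psi_\alpha\otimes\nu_\alpha\in\Sigma\otimes NM$ and a real normal vector $\xi$, write $\psi_\xi\doteqdot\sum_\alpha\ip\xi{\nu_\alpha}\psi_\alpha$. Let $N_1\subset N_pM$ be the span of the values of $\Ao$.

\begin{proposition}\label{prop:normal}
We have
\[
\ip{\cR^{NM}\psi}\psi\ge-\frac n{n+2}|\Ao|^2|\psi|^2 .
\]
If equality holds with $\psi\ne0$ and $\Ao\ne0$, then $\dim N_1=m$ and $\psi_\eta=0$ for $\eta\perp N_1$. Moreover, there is a linear map $\omega:T_pM\to\Sigma_p$ such that
\begin{equation}\label{eq:equality}
|\psi_\xi|^2=\tfrac1m|\psi|^2\quad\text{and}\quad\mathring A_\xi u\cdot\psi_\xi=\omega(u)
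\end{equation}
for every unit vector $\xi\in N_1$ and every $u\in T_pM$.
\end{proposition}

\begin{proof}
Assume that $S\doteqdot|\Ao|^2>0$, and put $\lambda\doteqdot\frac{m-1}mS=\frac n{n+2}S$. We have $(\cR^{NM}\psi)_\alpha=\sum_\beta C_{\alpha\beta}\psi_\beta$. With $\chi_i=\sum_\alpha v_{i\alpha}\psi_\alpha$, formula \eqref{eq:C} therefore gives
\[
\ip{\cR^{NM}\psi}\psi+\lambda|\psi|^2=\sum_\alpha(\lambda+g_\alpha)|\psi_\alpha|^2-|\chi|^2 .
\]
If $\chi=0$ and $\psi\neq0$, this is positive. If $\chi\ne0$, set $x_\alpha\doteqdot|\pi_\alpha\chi|^2/|\chi|^2$. By Lemma \ref{lem:bessel}, $x_\alpha\le1$ and $\sum x_\alpha\le m$. By \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
|\chi|^2\le\Big(\sum_\alpha(\lambda+g_\alpha)|\psi_\alpha|^2\Big)\Big(\sum_\alpha\frac{g_\alpha x_\alpha}{\lambda+g_\alpha}\Big).
\end{equation}
The strictly concave function $g\mapsto g/(\lambda+g)$ lies below its tangent line at $g=S/m$. Hence
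\begin{equation}\label{eq:tangent}
\sum_\alpha\frac{g_\alpha x_\alpha}{\lambda+g_\alpha}\le\sum_\alpha x_\alpha\Big(\frac1{m^2}+\frac{m-1}{m}\frac{g_\alpha}S\Big)\le\frac1m+\frac{m-1}m=1 .
\end{equation}
This proves the inequality.

Suppose that equality holds. By \eqref{eq:tangent}, $x_\alpha=1$ and $g_\alpha=S/m$ whenever $g_\alpha>0$. So there are exactly $m$ such indices. Equality in \eqref{eq:dual} and \eqref{eq:cs} shows that $\pi_\alpha\chi=-t\psi_\alpha$ for these indices, with $t>0$ independent of $\alpha$, and that $\psi_\alpha=0$ for the others. Thus $|\psi_\alpha|^2=|\psi|^2/m$. Since $x_\alpha=1$, we also have $\chi=\pi_\alpha^*\pi_\alpha\chi$. It follows that $v_{i\alpha}\psi_\alpha$ is the same for all $m$ indices, and so equals $\chi_i/m$.

Now $\chi$ does not depend on the normal frame, and every orthonormal basis of $N_1$ is admissible because the nonzero $g_\alpha$ are equal. So \eqref{eq:equality} holds with $\omega(e_i)=\chi_i/m$.
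\end{proof}

\subsection{Symmetric powers}

For $\Sym^dNM$ we can gain almost a factor of two over the bound obtained by adding $d$ copies of Proposition \ref{prop:normal}.

\begin{proposition}\label{prop:sym}
For every $d\ge0$, $\;\cR^{\Sym^dNM}\ge-\frac{d+1}2|\Ao|^2$.
\end{proposition}

\begin{proof}
Identify $\Sym^dN_pM$ with the homogeneous polynomials of degree $d$ in variables $\zeta_\alpha$. Use the $O(\ell)$-invariant inner product for which multiplication by $\zeta_\alpha$ is adjoint to $\partial_\alpha$. Then $\cR=\sum_{\alpha,\beta}C_{\alpha\beta}\,\zeta_\alpha\partial_\beta$. Define
\[
T_i^-\doteqdot\sum_\alpha v_{i\alpha}\partial_\alpha,\qquad T_i^+\doteqdot\sum_\alpha v_{i\alpha}\zeta_\alpha .
\]
Using $\partial_\beta\zeta_\alpha=\zeta_\alpha\partial_\beta+\delta_{\alpha\beta}$, we find
\[
(T_i^-)^*T_i^-=-\sum_{\alpha,\beta}v_{i\alpha}v_{i\beta}\zeta_\alpha\partial_\beta,\qquad
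(T_i^+)^*T_i^+=-\sum_{\alpha,\beta}v_{i\beta}v_{i\alpha}\zeta_\alpha\partial_\beta+\sum_\alpha|v_{i\alpha}|^2 .
\]
So, by \eqref{eq:C},
\[
2\ip{\cR\psi}\psi=\sum_i|T_i^+\psi|^2-\sum_i|T_i^-\psi|^2-|\Ao|^2|\psi|^2 .
\]
Euler's identity gives $\sum_\alpha|\partial_\alpha\psi|^2=d|\psi|^2$. Hence $\sum_i|T_i^-\psi|^2\le d|\Ao|^2|\psi|^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Normal spinors}

\begin{proposition}\label{prop:spinor}
$\cR^{\Sigma N}\ge-\frac n8|\Ao|^2$.
\end{proposition}

\begin{proof}
Let $f_\alpha$ denote Clifford multiplication by $\nu_\alpha$ on $\Sigma N$. The operators $B_i\doteqdot\sum_\alpha v_{i\alpha}\otimes f_\alpha$ are self-adjoint. By \eqref{eq:C} and $f_\beta f_\alpha=-f_\alpha f_\beta-2\delta_{\alpha\beta}$,
\[
\cR^{\Sigma N}=\frac14\sum_{\alpha,\beta}C_{\alpha\beta}\otimes f_\beta f_\alpha=\frac14|\Ao|^2-\frac14\sum_iB_i^2 .
\]
Apply \eqref{eq:dual} with $W=\Sigma\otimes\Sigma N$ and $\psi_\alpha=f_\alpha\psi$, so that $\chi_i=B_i\psi$. Together with Lemma \ref{lem:bessel}, this gives $|\chi|^2\le\sqrt m\,|\Ao||\psi||\chi|$. Thus $\sum_iB_i^2\le m|\Ao|^2$, and $\frac14(m-1)=\frac n8$.
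\end{proof}

\section{Vanishing and rigidity}

\subsection{The twisted genus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\theta\doteqdot\frac{4n}{n+2}$, so that $c(\theta)=\frac{n+6}{5n+2}$. Since $c(\theta)<1=c(0)$, Lemma \ref{lem:vanishing} with $E$ trivial gives $\Ah(M)=0$.

Suppose that $\Ah(M,TM)\ne0$. Then $k\ge2$, because every Pontryagin number of a $4$-manifold is a multiple of $\Ah(M)$. Since $TM\oplus NM$ is trivial, $\Ah(M,NM)=-\Ah(M,TM)$. So there is a nonzero $\psi\in\ker D_{NM}$. By \eqref{eq:gauss}, \eqref{eq:lich} and Proposition \ref{prop:normal}, $\psi$ is parallel, it attains equality in that proposition at every point, and
\begin{equation}\label{eq:borderline}
\Sc=\tfrac{4n}{n+2}|\Ao|^2 .
\end{equation}
In particular $\Ao$ vanishes only where $\mn$ does. So the open set $U\doteqdot\{\Ao\ne0\}$ is nonempty. On $U$, the bundle $N_1$ has rank $m=2k+1$. It is the orthogonal complement of $\{\eta:\psi_\eta=0\}$, and is therefore parallel. Let $\nu_1,\dots,\nu_m$ be an orthonormal frame for it.

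\smallskip
\emph{Step 1: the trace-free shape operators form a Clifford system.} Taking norms in \eqref{eq:equality}, we see that $Q\doteqdot\mathring A_\xi^2$ is the same for all unit vectors $\xi\in N_1$. Hence
\[
\mathring A_\alpha\mathring A_\beta+\mathring A_\beta\mathring A_\alpha=2\delta_{\alpha\beta}Q .
\]
Let $V$ be an eigenspace of $Q$ with eigenvalue $\mu^2>0$, where $\mu>0$. The maps $\gamma_\alpha\doteqdot\mu^{-1}\mathring A_\alpha$ restrict to $m$ anticommuting symmetric involutions of $V$.

Any nonzero space carrying such involutions has dimension at least $2(m-1)=n$. Indeed, the two eigenspaces of $\gamma_1$ have equal dimension, and for a unit vector $u$ in one of them, $\gamma_2u,\dots,\gamma_mu$ are orthonormal vectors in the other. Thus $V=T_pM$.

A module over the complex Clifford algebra on $2k+1$ generators has dimension divisible by $2^k$. So $2^k$ divides $4k$, which leaves $n\in\{8,16\}$ and $m\in\{5,9\}$. In both cases $\gamma_1\cdots\gamma_m$ is a symmetric involution commuting with each $\gamma_\alpha$. Applying the dimension bound to its eigenspaces gives
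\begin{equation}\label{eq:volume}
\gamma_1\cdots\gamma_m=\pm\operatorname{Id}.
\end{equation}

\smallskip
\emph{Step 2: the second fundamental form is parallel.} By \eqref{eq:equality}, $\mu\,u\cdot\psi_\alpha=\omega(\gamma_\alpha u)$ and $|\omega(u)|^2=\mu^2|u|^2|\psi|^2/m$. Polarizing,
\[
\re\ip{u\cdot\psi_\alpha}{w\cdot\psi_\beta}=\tfrac1m|\psi|^2\ip{\gamma_\alpha u}{\gamma_\beta w}.
\]
Take the frame $\{\nu_\alpha\}$ to be parallel along a curve in $U$. Since $\psi$ is parallel, each product $\gamma_\alpha\gamma_\beta$ is then parallel along the curve. By \eqref{eq:volume}, each $\gamma_\alpha$ is, up to sign, a product of $k$ such products. So the tensor $\gamma\doteqdot\sum_\alpha\gamma_\alpha\otimes\nu_\alpha$ is parallel on $U$, and
\[
\nabla_u\A=u(\mu)\,\gamma+\tfrac1n\,g\otimes\nabla^\perp_u\mn ,
\]
where $g$ is the induced metric.

Given $u$, choose a unit vector $w\perp u$ with $\gamma_1w=\pm w$; both signs are possible. The $\nu_1$-component of the Codazzi equation $\nabla_u\A(w,w)=\nabla_w\A(u,w)$ reads
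\[
\pm u(\mu)+\tfrac1n\ip{\nabla_u^\perp\mn}{\nu_1}=0 .
\]
Hence $d\mu=0$, and the same Codazzi equation then gives $\nabla^\perp\mn=0$. Thus $\nabla\A=0$ on $U$. In particular $|\Ao|$ is constant on each component of $U$, so $U=M$.

\smallskip
\emph{Step 3: identification.} Since $\mn$ is parallel, \eqref{eq:ricci} shows that $\mathring A_{\mn}$ commutes with every $\gamma_\alpha$. As it is a linear combination of them, it vanishes. So $\mn\perp N_1$ and $A_{\mn}=\frac1n|\mn|^2\operatorname{Id}$. Now \eqref{eq:simons} gives
\[
\tfrac1n|\mn|^2=\big(n+4(m-1)\big)\mu^2=3n\mu^2 .
\]
Also $|\Ao|^2=mn\mu^2$ and $\Sc=\frac{n-1}n|\mn|^2-|\Ao|^2$. So \eqref{eq:borderline} becomes $3(n-1)-\frac{n+2}2=2n$; that is, $n=8$. We have shown that
\begin{equation}\label{eq:form}
\nabla\A=0,\qquad\A=\tfrac18\,g\otimes\mn+\mu\sum_{\alpha=1}^5\gamma_\alpha\otimes\nu_\alpha,\qquad\mn\perp\nu_\alpha,\qquad|\mn|^2=192\mu^2 .
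\end{equation}

By Section \ref{sec:veronese}, the Veronese embedding satisfies the hypotheses used so far, and hence also \eqref{eq:form}. The real Clifford algebra on five anticommuting involutions is $\mathbb H(2)\oplus\mathbb H(2)$. So the system $\gamma_1,\dots,\gamma_5$ on $\R^8$ is unique up to orthogonal conjugation and the sign of $\gamma_5$. After a similarity, we may therefore assume that $X$ and the Veronese embedding have the same position, tangent space and second fundamental form at one point $p$.

These data determine a submanifold with $\nabla\A=0$ (cf.\ \cite{Str}). Indeed, in parallel frames along a geodesic from $p$, the Gauss--Weingarten equations form a linear system with constant coefficients determined by $\A(p)$. So $X(M)$ is the Veronese $\HP^2$. Finally, $X:M\to\HP^2$ is a covering of a simply connected manifold, hence a diffeomorphism.

The last assertion of the theorem follows from \eqref{eq:sign}.
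\end{proof}

\subsection{Pontryagin numbers}

Let $\pm x_1,\dots,\pm x_{2k}$ be the Chern roots of $TM\otimes\mathbb C$. For an even power series $u(x)=1+u_1x^2+u_2x^4+\cdots$, put
\[
P(u)\doteqdot\int_M\prod_ju(x_j).
\]
If $u_i$ is given weight $i$, then $P$ is a polynomial in the $u_i$ which is homogeneous of weight $k$. Its coefficients are the integrals of the monomial symmetric functions of the $x_j^2$. So $P=0$ exactly when all Pontryagin numbers vanish. Set $y\doteqdot4\sinh^2(x/2)$.

\begin{lemma}\label{lem:detect}
Let $r\ge1$ and $k\le2r+1$. Let $w=1+O(x^2)$ be an even power series such that the coefficient of $x^{2j}$ in $wy^r$ is nonzero for every $j>r$. If $P(w\,q(y))=0$ for all polynomials $q$ of degree at most $r$ with $q(0)=1$, then $P=0$.
\end{lemma}

\begin{proof}
The span of $w,wy,\dots,wy^r$ has a basis of the form
\[
\phi_i=x^{2i}+\sum_{j>r}c_{ji}x^{2j},\qquad0\le i\le r .
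\]
Here $\phi_r=wy^r$, so $c_{jr}\ne0$. By hypothesis $P$ vanishes at $\sum_{i=0}^rs^{-i}u_i\phi_i$, where $u_0=1$ and $s\ne0$, $u_1,\dots,u_r$ are arbitrary. By homogeneity it still vanishes after $x^2$ is replaced by $sx^2$. The resulting series has coefficients $u_1,\dots,u_r$ and
\begin{equation}\label{eq:high}
u_j=\sum_{i=0}^rc_{ji}s^{j-i}u_i\qquad(j>r).
\end{equation}
Since $2(r+1)>k$, we can write $P=P_0+\sum_{j>r}P_ju_j$, where $P_0$ and the $P_j$ involve only $u_1,\dots,u_r$. Substituting \eqref{eq:high} gives a polynomial in $s,u_1,\dots,u_r$ which vanishes identically. Its constant term in $s$ is $P_0$, so $P_0=0$. If $j$ were the least index with $P_j\ne0$, the coefficient of $s^{j-r}$ would be $c_{jr}u_rP_j\ne0$. So every $P_j$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pontryagin}]
Let $r\doteqdot\lfloor k/2\rfloor\ge1$. Since $TM\oplus NM$ is trivial and $(1-te^x)(1-te^{-x})=(1-t)^2-ty$, we have
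\begin{equation}\label{eq:generating}
\sum_{d\ge0}t^d\ch(\Sym^dNM)=(1-t)^{-\ell}\prod_j\big(1-\tau\,y(x_j)\big),\qquad\tau\doteqdot\frac t{(1-t)^2}.
\end{equation}

Suppose first that $M$ is spin and $c<\frac7{3n+4}=c(\frac{3n}4)$. Let $E=\Sym^{d_1}NM\otimes\dots\otimes\Sym^{d_r}NM$, with $d_1+\dots+d_r\le k$. By Proposition \ref{prop:sym},
\[
\cR^E\ge-\tfrac{k+r}2|\Ao|^2\ge-\tfrac{3n}{16}|\Ao|^2 .
\]
So $\Ah(M,E)=0$ by Lemma \ref{lem:vanishing}. Put $w\doteqdot\frac{x/2}{\sinh(x/2)}$. By \eqref{eq:generating}, the expression
\[
P\Big(w\prod_{a=1}^r(1-\tau_ay)\Big)
\]
has no terms of total degree at most $k$ in $t_1,\dots,t_r$, and hence none in $\tau_1,\dots,\tau_r$. But it is a polynomial of degree at most $k$ in the $\tau_a$, because $y=O(x^2)$. So it vanishes identically. The series $wy^r=x\,(2\sinh\frac x2)^{2r-1}$ has a positive coefficient in every even degree from $2r$ on, so Lemma \ref{lem:detect} gives $P=0$.

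Now suppose that $M$ is oriented and
\[
c\le\frac9{5n+8}<\frac{9n+8}{n(5n+12)}=c(5k+2).
\]
Take $E=\Sigma N\otimes\Sym^{d_0}NM\otimes\dots\otimes\Sym^{d_r}NM$, with $d_0+\dots+d_r\le k$. By Propositions \ref{prop:sym} and \ref{prop:spinor},
\[
\cR^E\ge-\Big(\frac k2+\frac{k+r+1}2\Big)|\Ao|^2\ge-\frac{5k+2}4|\Ao|^2 ,
\]
so again $\Ah(M,E)=0$. We have $\ch(\Sigma N)=2^{\ell/2}\prod_j\cosh(x_j/2)^{-1}$. The previous argument therefore shows that $P\big(\frac x{\sinh x}\,q(y)\big)=0$ whenever $\deg q\le r+1$ and $q(0)=1$. Taking $q$ divisible by $1+\frac y4=\cosh^2\frac x2$, we obtain the hypothesis of Lemma \ref{lem:detect} for $w=\frac{x/2}{\tanh(x/2)}$. The relevant coefficients of $wy^r=x\cosh\frac x2\,(2\sinh\frac x2)^{2r-1}$ are positive, so $P=0$.
\end{proof}

\section{Existence of pinched immersions}

Fix $c<1$ and write $f(\A)\doteqdot c|\tr\A|^2-|\A|^2$. We call an immersion \emph{strictly pinched} if $f(\A)>0$.

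\subsection{Thin bundles}

\begin{lemma}\label{lem:thin}
Let $F\subset\R^d$ be a closed strictly pinched submanifold, invariant under a compact group $G\subset O(d)$. Let $Y$ be a Euclidean immersion of a compact manifold $B$, possibly with boundary. Let $V$ be a rank $d$ subbundle of its normal bundle with structure group $G$, and let $E\subset V$ be the associated $F$-bundle. If $\|\rho_\varepsilon\|_{C^2(E)}=O(\varepsilon^2)$, then
\[
X_\varepsilon(b,\xi)\doteqdot Y(b)+\varepsilon\xi+\rho_\varepsilon(b,\xi)
\]
is a strictly pinched immersion of $E$ for all small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Work in local coordinates on $B$ and a local trivialization of $V$. As $\varepsilon\to0$, the maps $(z,\xi)\mapsto\varepsilon^{-1}\big(X_\varepsilon(b+\varepsilon z,\xi)-Y(b)\big)$ converge in $C^2$ on $\{|z|\le1\}$, uniformly in $b$. The limit parametrizes part of the orthogonal product $T_bB\times F$, which is strictly pinched.
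\end{proof}

\subsection{Surgery}

\begin{proposition}\label{prop:surgery}
Let $q\ge3$ and $c>\frac1{q-1}$. If a closed manifold $M$ has a strictly pinched Euclidean immersion, then so does any manifold obtained from $M$ by a surgery of codimension $q$.
\end{proposition}

\begin{proof}
Let $X:M\to\R^N$ be the immersion. Let $S^p\subset M$, $p+q=n$, be the surgery sphere, with orthonormal normal framing $E_1,\dots,E_q$. For $(b,\xi)\in S^p\times S^{q-1}$, set
\[
Z_\varepsilon(b,\xi)\doteqdot X\Big(\exp_b\Big(\varepsilon\sum_a\xi_aE_a\Big)\Big).
\]

We first construct the handle. In a Euclidean space of large dimension containing $\R^N\times\R$, choose an immersion $Y$ of $D^{p+1}$ which equals $(X(b),t)$ on a collar $S^p\times[0,2]$. Extend the fields $dX(E_a)$, constantly in $t$ on the collar, to orthonormal normal fields $\bar E_a$ along $Y$. Both choices are possible because Stiefel manifolds are highly connected when the ambient dimension is large. Let $\beta(t)$ equal $1$ near $t=0$ and vanish for $t\ge1$. Consider the map
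\[
Y+\varepsilon\sum_a\xi_a\bar E_a+\beta(t)\Big(Z_\varepsilon-X-\varepsilon\sum_a\xi_a\bar E_a\Big)
\]
on $D^{p+1}\times S^{q-1}$. The last term is $O(\varepsilon^2)$ in $C^2$, and the round sphere $S^{q-1}$ is strictly pinched. By Lemma \ref{lem:thin}, there is $\varepsilon_0>0$ such that this map is a strictly pinched immersion for $\varepsilon\le\varepsilon_0$. Near the boundary it is the cylinder $(Z_\varepsilon,t)$.

Next we bend $M$ into such a cylinder, as in \cite{GL}. Let $r$ be the distance to $S^p$ in $M$. Take a unit speed curve with $r'=-\cos\vartheta$, $t'=\sin\vartheta$ and $\vartheta'=\kappa\ge0$, where $0\le\vartheta\le\frac\pi2$. It defines a hypersurface of $M\times\R$. The second fundamental form of this hypersurface in $\R^N\times\R$ is the sum of two parts with orthogonal values: the restriction $\A'$ of $\A$, and its second fundamental form $\A''$ in $M\times\R$. So $f(\A'+\A'')=f(\A')+f(\A'')$.

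The form $\A'$ is obtained from $\A$ by multiplying the radial direction by $\cos\vartheta$. Hence $f(\A')\ge\min f(\A)-C\sin^2\vartheta$. Put $\sigma\doteqdot r^{-1}\sin\vartheta$. The form $\A''$ has one eigenvalue $-\kappa$, $q-1$ eigenvalues $\sigma(1+O(r))$, and $p$ eigenvalues $O(r\sigma)$. Since $c(q-1)^2>q-1$, there are $\delta,r_0>0$ such that $f(\A'')\ge\delta\sigma^2$ whenever
\begin{equation}\label{eq:bend}
r\le r_0\quad\text{and}\quad0\le\kappa\le2\delta\sigma .
\end{equation}
Decrease $r_0$ so that $Cr_0^2\le\delta$. Then \eqref{eq:bend} implies strict pinching.

Start with $\vartheta=0$. Near $r=r_0$, bend the curve to a small angle $\vartheta_0>0$; strict pinching persists by continuity. Continue in a straight line until $r\le\varepsilon_0$, and then follow the solution of $\kappa=\delta\sigma$. Along this solution $r^\delta\sin\vartheta$ is constant and $\kappa$ is increasing. So it reaches $\vartheta=\frac\pi2$ after finite length, at a positive radius. Continue vertically. The two jumps of $\kappa$ can be smoothed while keeping \eqref{eq:bend} and the total angle $\frac\pi2$.

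The result ends in a cylinder $(Z_\varepsilon,t)$ with $0<\varepsilon\le\varepsilon_0$. Attaching a translate of the handle completes the construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
The manifold $M$ is spin, since it is $2$-connected. If it has a $c$-pinched immersion, then $\Sc\ge(1-c)|\mn|^2$, which is nonnegative and not identically zero. So there are no harmonic spinors, and $\alpha(M)=0$ \cite{Hi}.

Conversely, suppose that $\alpha(M)=0$. By Stolz's theorem \cite{St}, $M$ is spin cobordant to the total space $E$, possibly empty, of an $\HP^2$-bundle with structure group $PSp(3)$ over a closed manifold $B$. Translate the Veronese $\HP^2$ into the space $\R^{14}$ of trace-free Hermitian matrices. Embed $B$ in some $\R^N$, and the associated rank $14$ vector bundle isometrically in some $B\times\R^{N'}$. Since $c>\frac13$, Lemma \ref{lem:thin} gives a strictly pinched immersion of $E$ in $\R^{N+N'}$. So $E\sqcup S^n$ has one too.

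Let $W$ be a spin cobordism from $E\sqcup S^n$ to $M$. Since $BSpin$ is $3$-connected and $\dim W\ge8$, surgeries in the interior make $W$ $3$-connected. The pair $(W,M)$ is then $3$-connected. By Wall's theorem on geometrical connectivity \cite{Wa}, which applies because $3\le\dim W-4$, $W$ is built on $M$ from handles of index at least $4$. Read in the opposite direction, this says that $M$ is obtained from $E\sqcup S^n$ by adding disjoint spheres and performing surgeries of codimension $q\ge4$. Proposition \ref{prop:surgery} applies to each of these surgeries, because $c>\frac13\ge\frac1{q-1}$.
\end{proof}

Corollary \ref{cor:eight} follows from Theorem \ref{thm:existence} when $c>\frac13$, and from Theorem \ref{thm:main} and Section \ref{sec:veronese} when $c\le\frac13$.

\end{document}
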